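# DIFFERENTIAL SUBSTITUTIONS OF THE FIRST ORDER IN SEVERAL SPACE VARIABLES

Claude

*Autonomous unpublished manuscript*

**Abstract:** We classify the first order differential substitutions that are admitted by a family of scalar evolution equations depending on an arbitrary function. The number $d$ of space variables is arbitrary, and the substitutions may change these variables. Startsev showed that for $d=1$ such a substitution reduces to a Riccati equation. In general it reduces either to a relation
$$u_{x_1}+\sum_{a=2}^d c^a(x,v)u_{x_a}=\alpha(x,v)u^2+\beta(x,v)u+\gamma(x,v)$$
or to one of $d-2$ exceptional substitutions, which appear for $d\ge3$. We also show that for $d\ge 2$ the family need not be assumed: one equation that is not essentially one-dimensional is enough. In particular, parabolic equations with $d\ge2$ admit only $v=u_{x_1}$, up to equivalence.

&nbsp;

We study substitutions
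$$z_i=\varphi^i(x,u,u_1,\dots,u_d),\quad i=1,\dots,d,\qquad v=\psi(x,u,u_1,\dots,u_d), \tag{1}$$
which turn a function $u(x_1,\dots,x_d)$ into a function $v(z_1,\dots,z_d)$. Here $u_i=\partial u/\partial x_i$ and $v_i=\partial v/\partial z_i$. Higher derivatives $u_I$, $v_J$ carry multi-indices, and $\mathbf 1_i$ is the $i$-th unit multi-index. All functions are real or complex analytic. All statements are local and refer to a generic point, so we freely shrink domains and divide by nonzero functions.

Let $D_i$ and $\bar D_i$ be the total derivatives with respect to $x_i$ and $z_i$. We assume that $\varphi^1,\dots,\varphi^d,\psi$ are functionally independent and that $\det(D_j\varphi^i)\ne0$. Let $E$ be the field of functions of $x$ and finitely many $u_I$. Let $F\subset E$ be the field of functions of $z$ and finitely many $v_J$. For $k\in E$ put $k_*=\sum k_{u_I}D^I$, and set
$$\ell=\psi_*-\sum_i v_i\,\varphi^i_* .$$
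If $\ell$ has order zero, then (1) is a contact transformation. We assume that $\ell$ has order one.

**Definition 1:** *The substitution (1) maps an equation $u_t=f$, $f\in E$, into an equation $v_t=g$, $g\in F$, if $\ell(f)=g$.*

**Definition 2:** *The substitution (1) is of Miura type if there is a nonzero operator $H\in E[D]$ such that, for every $s\in F$, the equation $u_t=H(s)$ is mapped into an evolution equation.*

Taking monomials in $z$ for $s$, we see that this means
$$\ell\circ H=K,\qquad 0\ne K\in F[\bar D]. \tag{2}$$

Two substitutions are called *equivalent* if they differ by a contact transformation of $(x,u,u_i)$ and a point transformation of $(z,v)$. Such transformations multiply $\ell$ by an element of $E$ on the right and by an element of $F$ on the left, so they preserve (2).

**Examples:** Let $d=2$ and $z=(x,y)$. Put
$$v=\frac{u^2+y-u_x}{u_y},\qquad X=D_x+vD_y,\qquad L=\tfrac12X^3+2yX+v .$$
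For every $s\in F$ this substitution maps
$$u_t=u^2s+uX(s)+\tfrac12X^2(s)+ys-u_yL(s)\qquad\text{into}\qquad v_t=(X-v_y)L(s).$$

For $d=3$, the substitution $z=(x_1,x_2,u_2)$, $v=u_1$ maps
$$u_t=s\qquad\text{into}\qquad v_t=\bar D_1s+v_2\bar D_3s-v_3\bar D_2s .$$

For $d=1$, Definition 2 is the assumption under which Startsev [1,2] classified the substitutions $v=P(x,u,u_x)$. He proved that they are equivalent to the Riccati substitutions $u_x=\alpha u^2+\beta u+\gamma$, with coefficients depending on $x$ and $v$. His proof uses Sokolov's correspondence [3] between substitutions and hyperbolic equations, together with Laplace invariants.

Later work treats second order equations [4], the connection with homogeneous spaces [5], and evolution systems [6], always with one space variable. In several variables, first order Darboux transformations of linear operators were classified in [7]. We know of no earlier classification of nonlinear substitutions for $d\ge2$.

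Below, the indices $a,e$ run from $2$ to $d$.

**Theorem 1:** *The substitution (1) is of Miura type if and only if it is equivalent to one of the following.*

*R) $z=x$, and $v$ is determined by*
$$u_1+\sum_a c^a(x,v)u_a=\alpha(x,v)u^2+\beta(x,v)u+\gamma(x,v).$$

*$S_r$) $z=(x_1,\dots,x_{d+1-r},u_2,\dots,u_r)$, $v=u_1$, where $4\le 2r\le d+1$.*

*$C_r$) $z=(x_1,\dots,x_{d-r},u,u_2,\dots,u_r)$, $v=u_1$, where $4\le 2r\le d$.*

*The substitutions $S_r$ and $C_r$ are not equivalent to one another or to any substitution R. One can take $H=1$ for $S_r$ and $C_r$, and $H$ of order at most $d+1$ for R. A Miura type substitution with $z=x$ is brought to the form R by renumbering the $x_i$ and a change $u\to U(x,u)$.*

For $d=1$ this gives Theorem 2 of [1]. For $d\ge2$ there are exactly $d-2$ substitutions $S_r$, $C_r$. We prove the theorem in four propositions, without using hyperbolic equations.

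Put $h=\psi-\sum v_j\varphi^j$, with the $v_j$ regarded as parameters. We may assume that $h_{u_1}\ne0$. Differentiate the identity $\psi=v(\varphi)$ in all possible ways $q\ge1$ times. The resulting relations can be solved either for the $v_J$ with $|J|=q$ or for the $u_{I+\mathbf 1_1}$ with $|I|=q$. Hence
$$x,\ u,\ u_i,\qquad v_J\ \ (|J|\ge1),\qquad u_I\ \ (|I|\ge2,\ I_1=0) \tag{3}$$
are independent coordinates. In particular, an element of $E$ that is algebraic over $F$ belongs to $F$.

The contact form $\theta=du-\sum u_i\,dx_i$ defines a bracket on functions of $x,u,u_i$:
$$\{k,l\}=\sum_i\big(k_{u_i}(l_{x_i}+u_il_u)-l_{u_i}(k_{x_i}+u_ik_u)\big).$$
We have $\ell=\sum\xi^i\bar D_i+h_u$ with $\xi^i=\sum_j h_{u_j}D_j\varphi^i$. Eliminating the second derivatives of $u$ by means of $D_jh=0$, we get
$$\xi^i=\{\psi,\varphi^i\}-\sum_j v_j\{\varphi^j,\varphi^i\}. \tag{4}$$
Renumber the $z_i$ so that $\xi^1\neq0$, and put
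$$c^a=\xi^a/\xi^1,\qquad X=\bar D_1+\sum c^a\bar D_a,\qquad \lambda=\zeta_1+\sum c^a\zeta_a .$$
Thus $\lambda$ is the normalized symbol of $\ell$. Its zeros are the covectors $\zeta=(-c\cdot\eta,\eta)$, where $\eta=(\eta_2,\dots,\eta_d)$.

A multi-index $I$ is called *tangential* if $I_1=0$. An operator is called *tangential* if it does not contain $\bar D_1$. Every operator is congruent to a unique tangential one modulo the left ideal $E[\bar D]\circ\ell$.

**Proposition 1:** *Suppose that (1) is of Miura type, or that it maps some equation into an equation of order $n\ge2$. Then $c^a\in F$ for all $a$.*

*Proof.* A nonzero polynomial in $F[\zeta]$ has finitely many normalized linear factors, and their coefficients are algebraic over $F$. So $c^a\in F$ whenever $\lambda$ divides such a polynomial. In the first case we apply this to the symbol of $K$ in (2).

In the second case we compare symbols, as is usual in the theory of higher symmetries. Let
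$$\delta k=k_*-\sum_i\bar D_i(k)\,\varphi^i_*$$
be the linearization of $k\in E$ at fixed $z$. Then $\delta(\bar D_ik)=\bar D_i\circ\delta k$ and $\delta v=\ell$. Moreover, $k\in F$ if and only if $\delta k\in E[\bar D]\circ\ell$. For $g\in F$ we have $\delta g=g'\circ\ell$, where $g'=\sum g_{v_J}\bar D^J$.

Apply $\delta$ to $\ell(f)=g$. The coefficients $\xi^i$ and $h_u$ depend only on $x,u,u_i,v_j$. Their variation therefore contributes $C\circ\ell+O(1)$, where $C$ and $O(1)$ denote operators of order at most one. Since $[C,\ell]=O(1)$, we obtain
$$g'\circ\ell=\ell\circ(\delta f+C)+O(1). \tag{5}$$

Let $G(\zeta)\in F[\zeta]$ be the principal symbol of $g'$, of degree $n\ge2$. By (5), $[g',\ell]=\ell\circ(\delta f+C-g')+O(1)$. Hence the symbol of order $n$ of $[g',\ell]$ is divisible by $\lambda$. This means that
$$\sum_iG_{\zeta_i}\,\bar D_i(c\cdot\eta)=X(G)\qquad\text{for }\zeta=(-c\cdot\eta,\eta), \tag{6}$$
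where $X$ acts on the coefficients of $G$.

Suppose that some $c^a\notin F$. Reduce the operators $\delta c^a$ to tangential ones, and let $\kappa$ be the largest of their orders. Let $C^a(\tilde\eta)$ be their symbols of order $\kappa$. Apply $\delta$ to (6) and reduce again. Only the factors $\bar D_i(c\cdot\eta)$ produce terms of order $\kappa+1$, so
$$\Big(\sum_iG_{\zeta_i}(\zeta)\,\tilde\zeta_i\Big)\Big(\sum_aC^a(\tilde\eta)\eta_a\Big)=0,\qquad \tilde\zeta=(-c\cdot\tilde\eta,\tilde\eta).$$
The second factor is a nonzero polynomial in $\eta,\tilde\eta$. Thus the first factor vanishes. Setting $\tilde\eta=\eta$ and using Euler's identity, we find that $\lambda$ divides $G$. Then all $c^a$ belong to $F$, a contradiction. ∎

**Proposition 2:** *If all $c^a$ belong to $F$, then (1) is equivalent to $S_r$, to $C_r$, or to a substitution given by*
$$z=x,\qquad u_1+\sum_a c^a(x,v)u_a=b(x,u,v). \tag{7}$$

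*Proof.* Let $N$ be the space of the variables $(z,v)$, and let $\pi$ be the map (1) into $N$. The brackets of the components of $\pi$ define a nonzero bivector $B$ on $N$, which a priori depends on the point of the fibre of $\pi$. By (4), $B$ sends the covector $\omega=dv-\sum v_j\,dz_j$ to $\sum\xi^i(\partial_{z_i}+v_i\partial_v)$.

By (3) and the hypothesis, the direction of $B\omega$ is constant along the fibres when $\omega$ is fixed. So if $\dot B$ is a derivative of $B$ along a fibre, then $\dot B\omega\wedge B\omega=0$ for all $\omega$. Polarizing this identity and using $\operatorname{rank}B\ge2$, we see that $\dot B$ is proportional to $B$.

Multiplying $\theta$ by a function divides the bracket by the same function. We may therefore choose $\theta$ so that $B$ is a bivector field on $N$.

Choose a coordinate $z_1$ with $B\,dz_1\ne0$ and straighten the vector field $\{\cdot,z_1\}$. This gives coordinates on $N$ with $\{v,z_1\}=1$ and $\{z_j,z_1\}=0$. In them
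$$c^a=\{v,z_a\}-\sum_e v_e\{z_e,z_a\},\qquad \operatorname{rank}B=2+\operatorname{rank}\big(\{z_e,z_a\}\big). \tag{8}$$

*Let $\operatorname{rank}B=2$.* Then all $\{z_i,z_j\}$ vanish. The forms $dz_i$ are independent on $\ker\theta$ because $\det(D_j\varphi^i)\ne0$. Hence the fields $\{z_i,\cdot\}$ span the $d$-dimensional distribution $\theta=dz_1=\dots=dz_d=0$. The form $d\theta$ vanishes on this distribution, so it is involutive.

Let $z_1,\dots,z_d,U$ be its first integrals. Then $\theta$ is a multiple of a form $dU-\sum P_i\,dz_i$. After the corresponding contact transformation the substitution reads $z=x$, $v=P(x,u,u_i)$. Now $P_{u_a}/P_{u_1}=c^a$ is a function of $x$ and $v$ only. Solving $v=P$ for $u_1$ gives (7). If $z=x$ from the start, only this last step is needed.

*Let $\operatorname{rank}B=2r\ge4$.* Let $\mathcal R$ be the Reeb field of $\theta$, which is $\partial_u$ in Darboux coordinates. The bracket satisfies
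$$\{\{k_1,k_2\},k_3\}+\text{cycl.}=-\big(\mathcal R(k_1)\{k_2,k_3\}+\text{cycl.}\big).$$
If the $k_i$ are functions on $N$, then so is the left-hand side. Thus $\pi_*\mathcal R\wedge B$ is constant along the fibres. Since the rank is at least four, the map $w\mapsto w\wedge B$ is injective on vectors. So $\pi_*\mathcal R$ is also constant along the fibres, and $(B,\pi_*\mathcal R)$ is a Jacobi structure on $N$.

We use the local structure theorem for Jacobi manifolds [8]. Near a generic point, after a conformal change (here, multiplication of $\theta$ by a function on $N$), one of the following holds:

(i) $B=\sum_{j\le r}\partial_{p_j}\wedge\partial_{x_j}$ and $\pi_*\mathcal R=0$, in coordinates $x_1,\dots,x_{d+1-r},p_1,\dots,p_r$ on $N$;

(ii) $B=\sum_{j\le r}\partial_{p_j}\wedge(\partial_{x_j}+p_j\partial_U)$ and $\pi_*\mathcal R=\partial_U$, in coordinates $x_1,\dots,x_{d-r},U,p_1,\dots,p_r$ on $N$.

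In both cases the $x_i$ and $p_j$ are independent functions on the symplectic space of orbits of $\mathcal R$, and they satisfy the canonical commutation relations. Any such family extends to a system of Darboux coordinates [9, Theorem 21.1.6]. Then $\theta=du-\sum_{j\le d}p_j\,dx_j$ for a suitable function $u$. In case (i) we have obtained $S_r$.

In case (ii), the function $S=U-u$ is killed by $\mathcal R$ and commutes with $x_1,\dots,x_{d-r}$ and $p_1,\dots,p_r$. So it depends only on $x_{r+1},\dots,x_d$ and $p_{d-r+1},\dots,p_d$. Regard $x_{r+1},\dots,x_{d-r}$ as parameters. The form $\sum_{j>d-r}p_j\,dx_j+dS$ in the remaining $2r$ variables has a nondegenerate differential. By the Pfaff–Darboux theorem, near a generic point it equals $\sum_{j>d-r}P_j\,dY_j$. Restoring the differentials of the parameters, we get
$$\theta=dU-\sum_{j\le r}p_j\,dx_j-\sum_{r<j\le d-r}P_j\,dx_j-\sum_{j>d-r}P_j\,dY_j$$
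with suitable $P_{r+1},\dots,P_{d-r}$. In these contact coordinates the substitution is $C_r$. ∎

We turn to the substitutions (7). For them $\bar D_i=D_i$ and
$$\ell=m^{-1}\nabla,\qquad \nabla=X-b_u,\qquad m=b_v-\sum_a c^a_vu_a\ne0 .$$
Denote by $\mathcal M$ the $F$-linear span of $m,\nabla m,\nabla^2m,\dots$. This sequence is the analogue of Sakovich's cyclic basis for zero-curvature representations [10].

As coordinates we use $x$, all the $v_J$ (including $v$), and the tangential $u_I$ (including $u$). In these coordinates
$$X(v_J)=v_{J+\mathbf 1_1}+\sum_a c^av_{J+\mathbf 1_a},\qquad X(u_I)=D^I\Big(b-\sum_a c^au_a\Big)+\sum_a c^au_{I+\mathbf 1_a}.$$
Only tangential $v_J$ occur in $X(u_I)$. This gives the following rule.

**(A)** Suppose that a finite family of functions $k$ depends on some of the $v_J$. Among these choose one with the largest $J_1$. Then $\partial X(k)/\partial v_{J+\mathbf 1_1}=\partial k/\partial v_J$. The same holds with $\nabla$ in place of $X$.

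**Proposition 3:** *A finite-dimensional $F$-subspace of $E$ that is invariant under $X$ or under $\nabla$ has a basis independent of all the $v_J$.*

*Proof.* Let the dimension be $p$. Choose $p$ sets of numerical values of the $u_I$ such that evaluation at them maps the subspace isomorphically onto $F^p$. Let $k=(k_1,\dots,k_p)$ be the basis corresponding to the standard basis of $F^p$. We have $X(k)=Qk$ or $\nabla k=Qk$, with a matrix $Q$ over $F$.

If $k$ depends on some $v_J$, choose $J$ as in (A). Then $k_{v_J}=Q_{v_{J+\mathbf 1_1}}k$, so the components of $k_{v_J}$ lie in the subspace. They vanish at the chosen values, since $k$ takes constant values there. Hence $k_{v_J}=0$, a contradiction. ∎

**Proposition 4:** *For the substitution (7) the following conditions are equivalent.*

*1) It is of Miura type.*

*2) $\nabla\circ H=mK$ for some $H\in E[X]$ and some nonzero $K\in F[X]$.*

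*3) $\mathcal M$ is finite-dimensional.*

*4) A change $u\to U(x,u)$ makes $b$ a polynomial in $u$ of degree at most two.*

*Proof.* Every operator is uniquely a sum $\sum T_I\circ D^I$ over tangential $I$, with $T_I\in E[X]$. If the operator has coefficients in $F$, then $T_I\in F[X]$. Since $\ell\in E[X]$, equation (2) splits into one equation for each $I$. So 1) and 2) are equivalent.

Apply to 2) the anti-automorphism $\dagger$ of $E[X]$ that fixes $E$ and sends $X$ to $-X$. Condition 2) then says that $K^\dagger\circ m$ lies in the left ideal generated by $X+b_u$. Modulo this ideal, $X\circ w\equiv\nabla(w)$ for every $w\in E$. Writing $K^\dagger=\sum q_jX^j$, the condition becomes $\sum q_j\nabla^jm=0$. So 2) and 3) are equivalent, and we can take $H$ of order $\dim\mathcal M-1$.

Suppose that $b=\alpha u^2+\beta u+\gamma$. Then
$$\nabla1=-2\alpha u-\beta,\qquad \nabla u=\gamma-\alpha u^2,\qquad \nabla u^2=\beta u^2+2\gamma u .$$
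For any $b$ we also have
$$\nabla u_a=b_{x_a}-\sum_e c^e_{x_a}u_e+v_am. \tag{9}$$
Thus $\mathcal M$ lies in the span of $1,u,u^2,u_2,\dots,u_d$, and $\dim \mathcal M\le d+2$. Since 1) is invariant under equivalence, 4) implies 1).

Finally, assume 3). By (9), the elements of $\mathcal M$ have the form $w^0-\sum w^au_a$, where $w^a\in F$ and $w^0$ depends only on $x$, $u$ and the $v_J$. By Proposition 3, $\mathcal M$ has a basis of elements
$$w=w^0(x,u)-\sum_a w^a(x)u_a .$$
We regard such an element as the characteristic of the vector field $W=\sum w^a\partial_{x_a}+w^0\partial_u$. Let $\mathcal W$ be the span of these fields over the functions of $x$. For each constant $v$, put
$$V(v)=\partial_{x_1}+\sum_a c^a(x,v)\partial_{x_a}+b(x,u,v)\partial_u .$$

The function $m$ is the characteristic of $\partial V/\partial v$. Integrating with respect to $v$ gives $V(v)-V(v_0)\in\mathcal W$. By (9), the characteristic of $[V(v),W]$ is $\nabla w+m\sum w^av_a$, which lies in $\mathcal M$. Therefore $[V(v),\mathcal W]\subset\mathcal W$.

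It follows that all iterated commutators of the fields $V(v)$ lie in $\mathcal W$. Let $\mathcal G$ be the span, over the functions of $x$, of the $V(v)$ and their iterated commutators. It is finite-dimensional. It is closed under commutators, because all these fields project to the $x$-space. Let $\mathcal K\subset\mathcal G$ consist of the fields proportional to $\partial_u$. Then $[\mathcal G,\mathcal K]\subset\mathcal K$.

If $\mathcal K=0$, then $\mathcal G$ spans an involutive distribution that does not contain $\partial_u$. It has a first integral $U$ with $U_u\ne0$. Taking $U$ as the new $u$ gives $b=0$.

If $\mathcal K\ne0$, we apply Lie's theorem on finite-dimensional algebras of vector fields on a line [11, Chapter 2], with $x$ as a parameter. After a change $u\to U(x,u)$, the algebra $\mathcal K$ is spanned by the fields $u^j\partial_u$, $0\le j<p$, where $p\le3$. Since $[\partial_u,V]=b_u\partial_u\in\mathcal K$, the function $b$ is a polynomial in $u$ of degree at most $p$. If $p=3$, the inclusion $[u\partial_u,V]=(ub_u-b)\partial_u\in\mathcal K$ excludes the cubic term. Thus 4) holds. ∎

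*Proof of Theorem 1.* Propositions 1, 2 and 4 show that every substitution of Miura type occurs in the list, and they give the assertion about $z=x$. By Proposition 4, the substitutions R are of Miura type, with $H$ of order at most $d+1$.

For $S_r$ and $C_r$, formula (4) shows that the $\xi^i$ belong to $F$. So does $h_u$. Hence (2) holds with $H=1$.

Equivalence preserves $B$ up to a factor, so it preserves the rank of $B$ and the integrability of its image. The rank is $2$ for R, and it is $2r$ for $S_r$ and $C_r$. The image is integrable for $S_r$ and nonintegrable for $C_r$. This proves the nonequivalence. ∎

The same invariant shows that R contains more than the one-dimensional substitutions with $x_2,\dots,x_d$ as parameters. The image of $B$ is spanned by $\partial_v$ and $\partial_{x_1}+\sum c^a\partial_{x_a}$. It is nonintegrable whenever $c_v\ne0$, as in the first example.

&nbsp;

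---

&nbsp;

The classification in [1] assumes that a whole family of equations admits the substitution. In several space variables this assumption can be replaced by a mild condition on a single equation.

**Definition 3:** *An equation $v_t=g$ is essentially one-dimensional if $g'=Q+L$, where $L$ has order at most one and $Q\in F[Y]$ for a single total vector field $Y=\sum y^i\bar D_i$ with $y^i\in F$.*

A point transformation conjugates $g'$ by an element of $F$ and adds an operator of order at most one. So this property is invariant. An equation of order at least two does not have it if its symbol is not a multiple of a power of a linear form. The equation $v_t=v_{xxx}+v_{yy}$ does not have it either.

**Theorem 2:** *Let $d\ge2$. The substitution (1) is of Miura type if and only if it maps at least one evolution equation into an equation that is not essentially one-dimensional.*

For the proof we need two more rules for the substitutions (7). By the *$u$-order* of $k\in E$ we mean its order in the tangential $u_I$. If it is at most $q$, where $q\ge1$, put
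$$k^{(q)}=\sum_{|I|=q}k_{u_I}\eta^I,\qquad \hat X=X-\sum_a\bar D_a(c\cdot\eta)\,\frac{\partial}{\partial\eta_a}.$$
The highest terms of $X(u_I)$ give the following.

**(B)** $X(k)$ has $u$-order at most $q$, and $X(k)^{(q)}=(\hat X+b_u)k^{(q)}$.

**(C)** If, in addition, $k$ is independent of all the $v_J$, then $\partial X(k)/\partial v_I=m\,k_{u_I}$ for every tangential $I$ with $|I|=q$.

**Proposition 5:** *Let $d\ge2$ and let $\mathcal M$ be infinite-dimensional. Then every finite-dimensional $X$-invariant $F$-subspace $\mathcal S\subset E$ is contained in $F$.*

*Proof.* Suppose not. Add to $\mathcal S$ the derivatives $D_a$ of its elements. The enlarged space is still $X$-invariant, because $[X,D_a]=-\sum_eD_a(c^e)D_e$. So we may assume that the largest $u$-order in $\mathcal S$ is $q\ge1$.

Take a basis $k_i$ as in Proposition 3. Let $\mathcal T\ne0$ be the $F$-span of the functions $\partial k_i/\partial u_I$ with $|I|=q$. By (B), $\mathcal T$ is invariant under $X+b_u$. By (C), $\mathcal Tm\subset\mathcal S$. The identity
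$$X(\tau w)=\big((X+b_u)\tau\big)w+\tau\nabla w$$
now gives $\mathcal T\,\nabla^jm\subset\mathcal S$ for all $j$, by induction. Thus $\mathcal M\subset\tau^{-1}\mathcal S$ for any nonzero $\tau\in\mathcal T$, a contradiction. ∎

**Proposition 6:** *a) Let the $c^a$ depend only on $z$ and the tangential $v_J$, as in (7) or (8). Suppose that $\hat X\sigma=0$ for a nonzero homogeneous polynomial $\sigma\in F[\eta]$ of positive degree. Then $\sigma$ and the $c^a$ are independent of all the $v_J$.*

*b) Let (7) map $u_t=f$ into $v_t=g$. Suppose that $f$ has $u$-order $q\ge2$ and that $f^{(q)}\in F[\eta]$. Then (7) is equivalent to $z=x$, $v=u_1$.*

*Proof.* a) Under this hypothesis rule (A) holds on $F$. Applied to the coefficients of $\sigma$, it shows that they depend on $z$ only.

Suppose that $c\cdot\eta$ depends on some $v_J$, and let $\kappa\ge0$ be the largest order of such a $v_J$. The terms of $\hat X\sigma$ containing derivatives of $v$ of order $\kappa+1$ must cancel. This means that
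$$\Big(\sum_a\sigma_{\eta_a}\tilde\eta_a\Big)\Big(\sum_{|J|=\kappa}(c\cdot\eta)_{v_J}\tilde\eta^J\Big)=0 .$$
Both factors are nonzero, a contradiction.

b) The relation $\ell(f)=g$ reads
$$\nabla f=mg. \tag{10}$$
Its right-hand side has $u$-order at most one, so (B) gives $\hat Xf^{(q)}=0$. By a), the $c^a$ and the coefficients of $f^{(q)}$ depend on $x$ only. A change of $x_2,\dots,x_d$ then makes $c=0$, so that $X=D_1$ and $m=b_v$.

Differentiate (10) with respect to $u_I$, where $|I|=q-1$. Putting $\rho=f_{u_I}$ and $y^a=(I_a+1)f_{u_{I+\mathbf 1_a}}$, we get
$$D_1\rho+\sum_a y^a(x)D_a(b_u)=0. \tag{11}$$
Choose $I$ so that some $y^a\ne0$.

By (A), $\rho$ is independent of all the $v_J$. The sum in (11) contains derivatives of $v$ of order at most one, so (C) shows that $\rho$ has $u$-order at most one. Differentiating (11) with respect to $v_a$ gives
$$b_v\rho_{u_a}+y^ab_{uv}=0. \tag{12}$$

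Hence $b_{uv}/b_v$ is independent of $v$, and $b_v$ is the product of a function of $x,u$ and a function of $x,v$. A change $u\to U(x,u)$ therefore makes $b_{uv}=0$. This change preserves $q$ and $f^{(q)}$, so (11) and (12) hold in the new variable too.

Now (12) gives $\rho=\rho(x,u)$. The coefficient of $u_a$ in (11) then gives $b_{uu}=0$. Thus $b=\beta(x)u+\gamma(x,v)$. Put $\mu=\exp(-\int\beta\,dx_1)$. Taking $\mu u$ and $\mu\gamma$ as the new $u$ and $v$, we obtain $v=u_1$. ∎

*Proof of Theorem 2.* Suppose that (2) holds. Take $s=\bar D_1^nv+\bar D_2^nv$ with $n$ large. The symbol of $v_t=K(s)$ is divisible by $\zeta_1^n+\zeta_2^n$, so this equation is not essentially one-dimensional.

Conversely, let $u_t=f$ be mapped into an equation $v_t=g$ that is not essentially one-dimensional. Its order is at least two. By Propositions 1 and 2, it suffices to treat the substitutions (7). By Proposition 4, we must show that $\mathcal M$ is finite-dimensional. Suppose that it is not.

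Let $f$ have $u$-order $q\ge2$. By (10) and (B), $\hat Xf^{(q)}=0$, so the coefficients of $f^{(q)}$ span an $X$-invariant space. They belong to $F$ by Proposition 5. By Proposition 6 the substitution is equivalent to $v=u_1$, which is of Miura type. This contradicts Proposition 4.

So $f$ has $u$-order at most one. Now (10) and (B) give $\hat Xf^{(1)}=-g\,c_v\cdot\eta$. Hence $1$ and the $f_{u_a}$ span an $X$-invariant space, and $f_{u_a}\in F$ by Proposition 5. Write
$$f_*=A+T\circ\ell,\qquad A=f_u+\sum_a f_{u_a}D_a,\qquad T=\sum_J f_{v_J}D^J .$$
We have $\nabla\circ A=A\circ m\circ\ell+[\nabla,A]$, and $[\nabla,A]$ is tangential. Linearizing (10), we find that for some $w\in E$ the operator
$$\big(\nabla\circ T+A\circ m+w-mg'\big)\circ\ell$$
is tangential. It is therefore zero, and so is its first factor.

Expand $g'=\sum g_I\circ D^I$ and $T=\sum T_I\circ D^I$ over tangential $I$, with $g_I\in F[X]$ and $T_I\in E[X]$. Comparing coefficients, we get
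$$mg_I=\nabla\circ T_I\quad(|I|\ge2),\qquad m(g_{\mathbf 1_a}-f_{u_a})=\nabla\circ T_{\mathbf 1_a}.$$
Condition 2) of Proposition 4 fails, so all the left-hand sides vanish. Thus $g'=g_0+\sum f_{u_a}D_a$ with $g_0\in F[X]$. The equation is then essentially one-dimensional, a contradiction. ∎

In conclusion, we show that a nontrivial substitution forces a linear factor in the symbol of the equation.

**Theorem 3:** *Let (1) map some equation into an equation of order $n\ge2$ whose principal symbol $G$ is not divisible by $\lambda$. Then (1) is equivalent to $z=x$, $v=u_1$. In particular, this holds for real equations with $d\ge2$ whose symbol does not vanish at nonzero real covectors, such as parabolic equations.*

*Proof.* By Proposition 1 and the proof of Proposition 2, we may use the coordinates (8). The polynomial $\sigma(\eta)=G(-c\cdot\eta,\eta)\in F[\eta]$ is nonzero. By the chain rule, (6) is equivalent to $\hat X\sigma=0$.

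By Proposition 6a), the $c^a$ are independent of the $v_J$. So (8) gives $\operatorname{rank}B=2$, and a contact transformation brings the substitution to the form (7).

By (5), the operator $f_*$ has principal symbol $G$. Its tangential reduction is $\sum f_{u_I}D^I$. Hence $f$ has $u$-order $n$ and $f^{(n)}=\sigma$. It remains to apply Proposition 6b). ∎

Theorem 2 does not cover essentially one-dimensional equations. For such an equation of order at least two, Propositions 1 and 2 still reduce the substitution to $S_r$, $C_r$ or (7), but we have not proved that $b$ can then be made quadratic. We have also not divided the family R into equivalence classes. By [1], there are infinitely many already for $d=1$.

### References

[1] S. Ya. Startsev. *Differential substitutions and symmetries of hyperbolic equations.* arXiv:solv-int/9509006, 1995.

[2] S. Ya. Startsev. *Differential substitutions of the Miura transformation type.* Theoret. and Math. Phys., 116(3), 1998, 1001–1010.

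[3] V. V. Sokolov. *On the symmetries of evolution equations.* Russian Math. Surveys, 43(5), 1988, 165–204.

[4] S. V. Khabirov. *Extension of differential substitutions.* Russian Acad. Sci. Izv. Math., 44(2), 1995, 415–426.

[5] S. Igonin. *Miura type transformations and homogeneous spaces.* arXiv:nlin/0412036, 2004.

[6] S. Ya. Startsev. *On differential substitutions for evolution systems.* Ufa Math. J., 9(4), 2017, 108–113.

[7] D. Hobby and E. Shemyakova. *Classification of multidimensional Darboux transformations: first order and continued type.* arXiv:1605.04362, 2016.

[8] P. Dazord, A. Lichnerowicz and C.-M. Marle. *Structure locale des variétés de Jacobi.* J. Math. Pures Appl., 70, 1991, 101–152.

[9] L. Hörmander. *The Analysis of Linear Partial Differential Operators III.* Springer, 1985.

[10] S. Sakovich. *On continual classes of evolution equations.* arXiv:nlin/0501038, 2005.

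[11] P. J. Olver. *Equivalence, Invariants, and Symmetry.* Cambridge University Press, 1995.
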